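\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{parskip,a4wide,amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\dotto}{\,\cdot\,}
\DeclareMathOperator{\sn}{sn}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label=(\roman*)}

\title{A structure theorem for Lorentzian spaces\\ with upper curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an upper timelike curvature bound forces a synthetic spacetime with extendible geodesics to be a manifold almost everywhere. Let $X$ be a locally compact, strongly causal, regular Lorentzian pre-length space with extendible timelike geodesics which is locally concave or has curvature bounded above. Then $X$ has locally finite integer dimension. Outside a rectifiable set of codimension one, time separation functions are coordinates in which $\tau$ is a Lorentzian norm to first order. No measure, dimension bound or non-branching condition is assumed. In the concave case, the isometry type of the norm is locally constant, and smooth examples are Berwald on their timelike cones. This settles a question of Beran, Er\"os, Ohta and Rott. If geodesics do not branch, there are no singular points, and in the setting of the Cartan-Hadamard theorem of Er\"os and Gieger all chronological futures and diamonds are homeomorphic to $\R^n$.
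\end{abstract}

\tableofcontents

\section{Introduction}

A synthetic curvature bound is only an inequality between distances, but it strongly constrains the underlying space. For upper bounds in metric geometry, the basic result is due to A.\ Lytchak and K.\ Nagano \cite{LN}, following unpublished work of Y.\ Otsu and H.\ Tanoue:

\begin{thm}[Metric structure theorem]\label{thm:LN}
Let $Y$ be a separable, locally compact, locally geodesically complete metric space with curvature bounded above. Then its topological and Hausdorff dimensions agree, and an open dense subset of $Y$ is locally bi-Lipschitz to Euclidean spaces. If $\dim Y=n<\infty$, this subset can be chosen with complement of Hausdorff dimension at most $n-1$.
\end{thm}

T.\ Fujioka and S.\ Gu have recently extended this theory to Busemann convex spaces \cite{FG1,FG2}. If geodesics do not branch, the whole space is a manifold, by theorems of V.\ Berestovskii \cite{Ber} and, in the convex case, P.\ Andreev \cite{And}; see also \cite{FG3}. Convexity is also surprisingly rigid: S.\ Ivanov and A.\ Lytchak showed that a smooth locally convex Finsler metric is Berwald \cite{IL}, so that all its tangent spaces are isometric.

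In Lorentzian signature, curvature bounds are available for the Lorentzian pre-length spaces of M.\ Kunzinger and C.\ S\"amann \cite{KS}. The counterpart of Busemann convexity is the local concavity of D.\ Er\"os and S.\ Gieger, who proved the following \cite[Thm.\ 4.8]{EG}:

\begin{thm}[Synthetic Lorentzian Cartan-Hadamard]\label{thm:EG}
In a globally hyperbolic, regular, locally concave and future one-connected Lorentzian length space, any two points $y\ll z$ are joined by exactly one timelike geodesic, which depends continuously on $(y,z)$.
\end{thm}

Unlike the classical Cartan-Hadamard theorem, this does not identify any part of the space with $\R^n$. Later work on upper curvature bounds has produced a splitting theorem \cite{Split}, curvature bounds for spaces of directions \cite{BR}, and doubling estimates for measures with an additional lower Ricci bound \cite{CGS}. Coordinates under \emph{lower} curvature bounds have been announced in talks by Beran, Harvey, Rott and S\"amann. To our knowledge, however, there has been no Lorentzian version of Theorem \ref{thm:LN}. Even for smooth Finsler spacetimes, it was left open in \cite{BEOR} whether concavity implies the Berwald condition.

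We call a space \emph{admissible} if it is a locally compact, strongly causal, regular Lorentzian pre-length space with extendible timelike geodesics, and is locally concave or has timelike curvature bounded above by some $\kappa\in\R$. We will see that $\tau$ then determines a canonical local bi-Lipschitz class of metrics. All metric notions below refer to this class and not to the background metric. Our main result is the following.

\begin{thm}[Lorentzian structure theorem]\label{thm:main}
Every admissible space $X$ contains a dense set $R$ with the following properties.
\begin{enumerate}
\item Near each $x\in R$, suitable functions $\tau(\dotto,q_1),\dots,\tau(\dotto,q_k)$ form a bi-Lipschitz chart $\varphi$ onto an open subset of $\R^k$, and there is a Lorentzian norm $F_x$ on $\R^k$ with
\begin{equation}\label{eq:exp}
\tau(y,z)=F_x(\varphi(z)-\varphi(y))+o(|\varphi(z)-\varphi(y)|)\qquad\text{as }y,z\to x.
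\end{equation}
If $X$ has curvature bounded above, then $(\R^k,F_x)$ is linearly isometric to Minkowski space.
\item The topological and Hausdorff dimensions of any non-empty, relatively compact open set $V$ are equal to the same integer $n$, and $V\setminus R$ is countably $\Hm^{n-1}$-rectifiable.
\end{enumerate}
In particular, an open dense subset of $X$ is a Lipschitz manifold, whose components may have different dimensions.
\end{thm}

Lorentzian products $\R\times Y$ over CAT(0) spaces \cite{AGKS} show the limits of such a statement. If $Y$ is a tripod, the non-manifold points have codimension exactly one. If $Y$ is a plane with a ray attached, the dimension is not constant. If $Y$ is an infinite-dimensional compact convex subset of Hilbert space, all hypotheses except extendibility hold and there is no manifold point.

Our second result is a Lorentzian version of the Ivanov-Lytchak theorem, whose first part needs no smoothness.

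\begin{thm}[Rigidity of concavity]\label{thm:rigid}
\leavevmode
\begin{enumerate}
\item If $X$ is admissible and locally concave, then the linear isometry type of $F_x$ is locally constant on $R$.
\item A smooth, locally timelike concave Finsler spacetime satisfies the Berwald condition on its future timelike cones.
\end{enumerate}
\end{thm}

The restriction to the cones is necessary, see Remark \ref{rem:cone}. Finally, we obtain the topological conclusion of the Cartan-Hadamard theorem.

\begin{thm}[Topological Lorentzian Cartan-Hadamard]\label{thm:CH}
Let $X$ be admissible, connected and non-branching. Then $R=X$, so $X$ is a Lipschitz manifold of some dimension $n$. If $X$ is locally concave, all the norms $F_x$ are isometric. If $X$ satisfies the hypotheses of Theorem \ref{thm:EG}, then $I^+(p)$, $I^-(q)$ and $I(p,q)$ are homeomorphic to $\R^n$ for all $p\ll q$.
\end{thm}

The metric theory builds its coordinates one at a time, by moving along geodesics almost tangent to the fibers of the previous ones. Here those directions would be spacelike, and there are no spacelike geodesics. We therefore argue differently. As in \cite{LN}, we embed $X$ locally into $\R^N$, and timelike geodesics become curves with concave coordinates. A point at which no geodesic has a corner turns out to be a manifold point. On the other hand, similar corners cannot follow each other in the direction of the geodesic, so in every open set the corner points have codimension at least one. These two facts already give Theorem \ref{thm:main}. The second is inspired by the classical analysis of singular sets of convex functions \cite{Zaj}.

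Section \ref{sec:pre} collects definitions and the consequences of the curvature bound that we use. Section \ref{sec:lip} constructs the metric and the embedding, and Section \ref{sec:str} proves Theorem \ref{thm:main}. Theorems \ref{thm:rigid} and \ref{thm:CH} are proved in Sections \ref{sec:rig} and \ref{sec:glob}. A lemma from linear algebra is deferred to the appendix.

\section{Preliminaries}\label{sec:pre}

We follow the conventions of \cite{KS,EG}. A Lorentzian pre-length space is a metric space $X$ with relations $\ll$ and $\le$ and a lower semicontinuous time separation $\tau$, which obeys the reverse triangle inequality and is positive exactly on pairs $y\ll z$. It is \emph{strongly causal} if the diamonds $I(y,z)=I^+(y)\cap I^-(z)$ generate the topology, and \emph{regular} if maximizers between timelike related points are timelike. A \emph{segment} of speed $c>0$ is a continuous curve with $\tau(\gamma(s),\gamma(t))=c(t-s)$ for $s<t$. A \emph{geodesic} is a curve which is locally a segment. Thus our geodesics are always future-directed and timelike.

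\begin{defin}
Suppose that $X$ is covered by open sets $U$ such that $\tau$ is continuous on $U\times U$ and timelike related points of $U$ are joined by maximizers in $U$.
\begin{enumerate}
\item $X$ is \emph{locally concave} if these sets can be chosen such that
\[\tau(\alpha(t),\beta(t))\ge(1-t)\tau(\alpha(0),\beta(0))+t\tau(\alpha(1),\beta(1))\]
for all constant speed timelike maximizers $\alpha,\beta\colon[0,1]\to U$ with $\alpha(i)\ll\beta(i)$ or $\alpha(i)=\beta(i)$ for $i=0,1$.
\item $X$ has \emph{curvature bounded above by $\kappa$} if they can be chosen such that $\tau(y,z)\ge\bar\tau(\bar y,\bar z)$ whenever $y,z$ lie on a timelike triangle in $U$ and $\bar y,\bar z$ are the corresponding points on a comparison triangle in the Lorentzian model plane of curvature $\kappa$.
\end{enumerate}
In both cases we speak of \emph{comparison neighborhoods}.
\end{defin}

\begin{defin}
$X$ has \emph{extendible geodesics} if every point lies on a geodesic and every geodesic $[a,b]\to X$ extends to a geodesic on some $[a-\eps,b+\eps]$. It is \emph{non-branching} if two geodesics with the same domain coincide as soon as they agree on a non-degenerate interval.
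\end{defin}

\begin{defin}
A \emph{Lorentzian norm} on $\R^n$ is a continuous, positively homogeneous function $F\ge0$ such that $\Cc=\{F>0\}$ is a non-empty convex cone whose closure contains no line, and $F$ is concave on $\Cc$.
\end{defin}

The norm in \eqref{eq:exp} is independent of the bi-Lipschitz chart up to linear isometry. Indeed, a blow-up at $x$ of a transition map is a bi-Lipschitz map $\psi$ with $F'_x(\psi(v)-\psi(u))=F_x(v-u)$, and its differential at any point of differentiability is a linear isometry.

From now on $X$ is admissible. This assumption is invariant under time reversal, so every statement has a \emph{dual}. Fix $o\in X$. Since $o$ is an interior point of a geodesic, the diamonds containing $o$ form a neighborhood basis \cite[Rmk.\ 2.4]{EG}. Let $U\ni o$ be a diamond with compact closure in a comparison neighborhood. By \cite[Prop.\ 2.3, Rmk.\ 2.6]{EG}, timelike maximizers in $U$ are determined by their endpoints and geodesics in $U$ maximize. Hence any $y\ll z$ in $U$ are joined by a unique segment $\gamma_{yz}\colon[0,1]\to U$. It contains every $w\in I(y,z)$ with $\tau(y,w)+\tau(w,z)=\tau(y,z)$, and every geodesic in $U$ is a segment.

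In the locally concave case, put $\kappa=0$. In polar coordinates on the future of a point, the model plane has metric $-dt^2+\sn(t)^2d\psi^2$, where $\sn(0)=0$ and $\sn'(0)=1$. We shrink $U$ so that $3/4\le\sn'\le5/4$ on $[0,\sup_{U\times U}\tau]$, and choose $\theta>0$ with $\theta'/\theta=1/\sn$. For $p\ll y$ in $U$ and $0<\lambda\le1$, let $h^p_\lambda(y)$ be the point of $\gamma_{py}$ with
\[\theta(\tau(p,h^p_\lambda(y)))=\lambda\,\theta(\tau(p,y)).\]
For $\kappa=0$ this is just $\gamma_{py}(\lambda)$.

\begin{lem}\label{lem:comp}
Let $p\in U$.
\begin{enumerate}
\item The function $\tau(p,\dotto)$ is concave along segments in $U\cap I^+(p)$.
\item If $p\ll y\ll z$ in $U$, then $\tau(h^p_\lambda(y),h^p_\lambda(z))\ge\lambda^2\tau(y,z)$.
\item If $\alpha,\beta$ are unit speed segments in $U$ with $\alpha(0)=\beta(0)=p$ and $\alpha(a)\ll\beta(b)$, $a>0$, then $\alpha((a/b)^2t)\ll\beta(t)$ for $0<t\le b$.
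\end{enumerate}
\end{lem}

\begin{proof}
In the concave case, (ii) holds by definition, even with the factor $\lambda$. For $p\ll y\ll z$ we also get
\[\tau(p,\gamma_{yz}(t))\ge\tau(p,\gamma_{pz}(t))+\tau(\gamma_{pz}(t),\gamma_{yz}(t))\ge t\tau(p,z)+(1-t)\tau(p,y),\]
which is (i). Under a curvature bound, triangle comparison reduces (i) and (ii) to the model plane. There, geodesics satisfy $\ddot t=-\sn(t)\sn'(t)\dot\psi^2\le0$. The metric equals $\sn^2\cdot(-(d\log\theta)^2+d\psi^2)$, so $h^p_\lambda$ is conformal. It multiplies lengths by at least $\lambda^2$, because $d\log\sn/d\log\theta=\sn'\le2$.

For (iii), apply (ii) with $\lambda=\theta(t)/\theta(b)$. This gives $\alpha(u)\ll\beta(t)$, where $\theta(t)/\theta(u)=\theta(b)/\theta(a)$. As $d\log\theta/d\log t=t/\sn(t)\in[4/5,4/3]$, we have $\log(t/u)\le2\log(b/a)$.
\end{proof}

\begin{lem}\label{lem:cpt}
The following hold in $U$.
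\begin{enumerate}
\item The map $(y,z,t)\mapsto\gamma_{yz}(t)$ is continuous.
\item If $y_k\ll z_k$ converge to $y,z\in I^+(p)$ and $\tau(p,y)=\tau(p,z)$, then $y=z$.
\item A segment in the interior of a compact set $K$ extends in both directions until it reaches $\partial K$.
\item Suppose that the segments belonging to a compact set of pairs $y\ll z$ lie in an open set $V$. Then they can all be prolonged at both ends by a fixed length inside a compact subset of $V$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $(y_k,z_k,t_k)\to(y,z,t)$. If $0<t<1$, every accumulation point $w\in\overline U$ of $\gamma_{y_kz_k}(t_k)$ has $\tau(y,w)=t\tau(y,z)$ and $\tau(w,z)=(1-t)\tau(y,z)$, so $w=\gamma_{yz}(t)$. If $t=1$, it follows that the sequence eventually lies in $I(\gamma_{yz}(s),z')$ for any $s<1$ and $z'\gg z$, so it converges to $z$. The case $t=0$ is dual.

(ii) An interior point $w$ of $\gamma_{py}$ satisfies $w\ll y_k$ for large $k$, so $\tau(w,z)\ge\tau(w,y)$. Thus $\tau(p,w)+\tau(w,z)\ge\tau(p,z)$, and $w$ lies on $\gamma_{pz}$. Now let $w\to y$.

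(iii) A maximal future extension $\gamma$ inside the interior of $K$ is defined on a bounded interval $[0,b)$. By (ii) with $p=\gamma(0)$, it has only one accumulation point at $b$. It therefore extends to a segment on $[0,b]$, and $\gamma(b)\in\partial K$ by extendibility.

(iv) Apply (iii) to a compact neighborhood $K\subset V$ of the union of the segments. If the lengths of the prolongations were not bounded below, their endpoints would contradict (ii) or its dual.
\end{proof}

\section{Lipschitz Structure}\label{sec:lip}

Fix $p\ll o\ll q$ in $U$ and put $\Omega=I(p,q)$. By Lemma \ref{lem:comp}(ii), the maps $P_s=h^p_{e^{-s}}$, $s\ge0$, form a semigroup on $\Omega$ which preserves $\ll$. Let $Q_s$ be the dual semigroup, which moves points towards $q$. In analogy with Thompson's metric on a convex cone \cite{Tho}, we set
\[\rho(y,z)=\inf\{s>0\mid P_sy\ll z\text{ and }P_sz\ll y\}.\]

\begin{thm}\label{thm:emb}
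\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $\rho$ is a metric on $\Omega$ which induces its topology.
\item The metrics arising from other choices of $U$ and $p$, or from the dual construction, are locally bi-Lipschitz equivalent to $\rho$.
\item If $D$ is a dense subset of $\Omega\cap I^+(o)$, there are $q_1,\dots,q_N\in D$ such that $\Phi=(\tau(\dotto,q_1),\dots,\tau(\dotto,q_N))$ is a bi-Lipschitz embedding of a neighborhood of $o$ into $\R^N$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:emb}(a)]
Since $P_sy\to p$ as $s\to\infty$, the function $\rho$ is finite. The triangle inequality holds because $P_s$ is an order preserving semigroup. Clearly $\rho(y,P_sy)\le s$, and $\log\theta(\tau(p,\dotto))$ is $1$-Lipschitz. If $y_k\to z$, then $\rho(y_k,z)\to0$, because $P_s$ is continuous and $\ll$ is open.

Conversely, let $\rho(y_k,z)\to0$. Then $\tau(p,y_k)\to\tau(p,z)$ and $P_{s_k}z\ll y_k$ for some $s_k\to0$. Suppose that infinitely many $y_k$ lie outside a compact neighborhood $K$ of $z$. The segments from $P_{s_k}z$ to $y_k$ then meet $\partial K$ in points accumulating at some $w\ne z$ with $\tau(p,w)=\tau(p,z)$, contrary to Lemma \ref{lem:cpt}(ii). So $y_k\to z$. In particular, $\rho$ separates points.
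\end{proof}

We call a family of unit speed segments on compact intervals \emph{tame} if their images lie in a compact subset of $\Omega$ and their lengths are bounded away from zero. By Lemma \ref{lem:cpt}, such a family is precompact under uniform convergence, up to shifts of the parameter, and it stays tame after a small uniform prolongation. The letter $C$ denotes constants which depend on the family and may change from line to line.

\begin{lem}\label{lem:tame}
The members $\gamma$ of a tame family are uniformly Lipschitz. For uniformly small $s>0$,
\[\rho(y,\gamma(t))<s/C\quad\Longrightarrow\quad\gamma(t-s)\ll y\ll\gamma(t+s),\]
each relation holding whenever the point of $\gamma$ in it is defined.
\end{lem}

\begin{proof}
Consider unit speed segments $\alpha$ and $\beta$ starting at a common point, whose pairs of endpoints range over a compact set of timelike related pairs in $U$. By Lemma \ref{lem:cpt}(i), there is a uniform $a>0$ such that $\alpha(a)$ lies in the past of the endpoint of $\beta$. Lemma \ref{lem:comp}(iii) then gives $\alpha(s/C)\ll\beta(s)$. Apply this and its dual at $x=\gamma(t)$ to a prolongation of $\gamma$ and the segments $\gamma_{px}$, $\gamma_{xq}$. As $\tau(P_sx,x)$ and $\tau(x,Q_sx)$ are comparable to $s$, we obtain
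\begin{equation}\label{eq:flows}
P_{Cs}x\ll\gamma(t-s)\ll P_{s/C}x,\qquad Q_{s/C}x\ll\gamma(t+s)\ll Q_{Cs}x.
\end{equation}
The first relation gives $\rho(\gamma(t-s),x)\le Cs$. The last one, applied to final pieces of the segments $\gamma_{py}$, gives $y\ll Q_{Cr}P_ry$ for small $r$ and all $y$ in a given compact set. If now $\rho(y,x)<r$, then
\[P_rx\ll y\ll Q_{Cr}P_ry\ll Q_{Cr}x,\]
and \eqref{eq:flows} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:emb}(b)]
Let $\rho'$ be defined by a semigroup $P'$. Locally, short pieces of its orbits trace out a tame family. By Lemma \ref{lem:tame}, $\rho(y,z)<s$ implies $P'_{Cs}y\ll z$ for small $s$, or $z\ll P'_{Cs}y$ in the dual case. Hence $\rho'\le C\rho$ locally, and the roles of the two metrics can be exchanged.
\end{proof}

In particular, estimates involving $\rho$ can be dualized, and $\tau(p,\dotto)$ and $\tau(\dotto,q)$ are locally Lipschitz on $\Omega$.

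\begin{lem}\label{lem:lip}
Let $\alpha\colon[0,a]\to\Omega$ and $\beta\colon[0,b]\to\Omega$ belong to a tame family, and put $r_0=\rho(\alpha(0),\beta(0))$ and $r_1=\rho(\alpha(a),\beta(b))$. Then
\[|a-b|\le C(r_0+r_1),\qquad\rho(\alpha(t),\beta(t))\le C(r_0+tr_1).\]
Thus, locally on the set of timelike related pairs, $\tau$ is Lipschitz and $\rho(\gamma_{yz}(t),\gamma_{y'z'}(t))\le C(\rho(y,y')+t\rho(z,z'))$.
\end{lem}

\begin{proof}
As $\alpha$ and $\beta$ are uniformly Lipschitz, we may assume that $r_0$ and $r_1$ are small. Let first $r_0=0<r_1$. By Lemma \ref{lem:tame}, $\alpha(a-Cr_1)\ll\beta(b)$, so $b\ge a-Cr_1$, and by symmetry $|a-b|\le Cr_1$. Lemma \ref{lem:comp}(iii) gives $\alpha(t-Ctr_1)\ll\beta(t)$, so $P_{Ctr_1}\alpha(t)\ll\beta(t)$ by \eqref{eq:flows}. By symmetry, $\rho(\alpha(t),\beta(t))\le Ctr_1$. In general, compare both curves with the segment from $\alpha(0)$ to $\beta(b)$, using this case and its dual.
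\end{proof}

Short segments may be almost null, and then their extensions are not tame. The ratio $\rho/\tau$ controls this.

\begin{lem}\label{lem:slope}
Let $K\subset\Omega$ be a compact neighborhood of $x$ and let $\Lambda>0$. There is $\delta>0$ such that, for all $y\ll z$ close enough to $x$ with $\rho(y,z)\le\Lambda\tau(y,z)$, the segment from $y$ to $z$ extends to a unit speed segment $\gamma\colon[-\delta,\delta]\to K$ with $\gamma(0)=y$. Moreover,
\begin{equation}\label{eq:scale}
|\tau(y',z')-\tau(y,z)|\le C(\rho(y,y')+\rho(z,z'))
\end{equation}
whenever the right-hand side is less than $\tau(y,z)$.
\end{lem}

\begin{proof}
Extend the segment until it reaches $\partial K$, say at time $t>\tau(y,z)$. Concavity and the Lipschitz property of $\tau(p,\dotto)$ give $\tau(p,\gamma(t))-\tau(p,y)\le C\Lambda t$. By Lemma \ref{lem:cpt}(ii), $t$ stays away from zero as $y,z\to x$. The past direction is dual. Lemma \ref{lem:tame}, applied to these extensions, gives \eqref{eq:scale}.
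\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:emb}(c)]
We may assume that $D=\{q_1,q_2,\dots\}$ is countable. Each $\tau(\dotto,q_i)$ is Lipschitz near $o$. If the claim fails, there are $y_k\ne z_k$ converging to $o$ such that, with $r_k=\rho(y_k,z_k)$,
\begin{equation}\label{eq:contra}
\tau(y_k,q_i)-\tau(z_k,q_i)=o(r_k)\qquad\text{for every }i.
\end{equation}
After exchanging the points if necessary, $\tau(P_{r_k/2}z_k,y_k)=0$. Choose $c>0$ such that $\tau(P_sz,P_{s'}z)\ge4c(s-s')$ for $z$ near $o$ and small $s>s'\ge0$. As $P_{3r_k/2}z_k\ll y_k$, we have $\tau(P_{2r_k}z_k,y_k)\ge2cr_k$. By continuity there is $w_k=P_{s_k}z_k$ with $r_k/2\le s_k\le2r_k$ and
\[\tau(w_k,y_k)=cr_k,\qquad\tau(w_k,z_k)\ge2cr_k,\qquad\rho(w_k,y_k)\le3r_k.\]
By Lemma \ref{lem:slope}, the segments from $w_k$ to $y_k$ extend to a tame family $\gamma_k\colon[0,\delta]\to\Omega$. We may assume that $\gamma_k\to\gamma$. Choose $a$ slightly less than $\delta$, and $q_i$ so close to $\gamma(\delta)$ that $\gamma(a)\ll q_i$ and $\tau(o,q_i)^2<\frac32a^2$. Let $\beta_k$ be the unit speed segment from $w_k$ to $q_i$. For large $k$, Lemma \ref{lem:comp}(iii) gives $y_k=\gamma_k(cr_k)\ll\beta_k(\frac32cr_k)$. Therefore
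\[\tau(y_k,q_i)\ge\tau(w_k,q_i)-\tfrac32cr_k,\qquad\tau(z_k,q_i)\le\tau(w_k,q_i)-2cr_k,\]
which contradicts \eqref{eq:contra}.
\end{proof}

\section{Local Structure}\label{sec:str}

Let $\Phi\colon W\to\R^N$ be an embedding as in Theorem \ref{thm:emb}(c), where $W$ is a diamond in the past of all $q_i$. We identify $W$ with $\Phi(W)$. By the dual of Lemma \ref{lem:comp}(i), the coordinates of every geodesic in $W$ are concave functions.

\begin{defin}
A point $x\in W$ is \emph{$\Phi$-straight} if every geodesic $\gamma\colon(-\delta,\delta)\to W\subset\R^N$ with $\gamma(0)=x$ is differentiable at $0$. We let $R\subset X$ be the set of points which are $\Phi$-straight for some $\Phi$.
\end{defin}

\begin{prop}\label{prop:chart}
Theorem \ref{thm:main}(i) holds at every $\Phi$-straight point $x$, with a chart made of coordinates of $\Phi$.
\end{prop}

\begin{proof}
Let $\Sigma\subset\R^N$ be the set of velocities at $x$ of unit speed geodesics, let $E$ be its span, and put $n=\dim E$. Suppose that segments $\gamma_k\colon[-\delta,\delta]\to W$ converge uniformly to a segment $\gamma$ with $\gamma(0)=x$. Then
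\begin{equation}\label{eq:vel}
\frac{\gamma_k(t_k)-\gamma_k(s_k)}{t_k-s_k}\to\gamma'(0)\qquad\text{whenever }s_k<t_k\text{ tend to }0.
\end{equation}
Indeed, by concavity, each coordinate of this quotient eventually lies between those of the quotients over $[-2h,-h]$ and $[h,2h]$, for any fixed $h>0$. We draw two conclusions.
\begin{enumerate}[label=(\Alph*)]
\item Let $y_k\ll z_k$ tend to $x$ with $\rho(y_k,z_k)/\tau(y_k,z_k)$ bounded. Along a subsequence, all difference quotients of the unit speed segment from $y_k$ to $z_k$ converge uniformly to a single element of $\Sigma$.
\item Let $v\in\Sigma$ and $y_k\to x$. There is a tame family $\gamma_k\colon[-\delta,\delta]\to W$ with $\gamma_k(0)=y_k$ and $\gamma_k(t_k)=y_k+t_kv+o(t_k)$ whenever $t_k\to0$.
\end{enumerate}
Statement (A) follows from Lemma \ref{lem:slope}. For (B), write $v=\gamma'(0)$, join $y_k$ to a fixed later point of $\gamma$, and prolong to the past. Every subsequential limit agrees with $\gamma$ for positive times. Since $x$ is straight, its velocity at $x$ is $v$.

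\textbf{Injectivity:} Let $y\ne z$ be close to $x$, and put $r=\rho(y,z)$ and $w=P_{2r}y$. Then $\rho(w,y),\rho(w,z)\le3r$. Both $\tau(w,y)$ and $\tau(w,z)$ are comparable to $r$: the lower bound holds as $P_{3r/2}y\ll y,z$, and the upper bound as $\tau(p,\dotto)$ is Lipschitz. Applying (A) to both pairs gives
\begin{equation}\label{eq:secant}
\operatorname{dist}(z-y,E)=o(|z-y|)\qquad\text{as }y,z\to x.
\end{equation}
Let $\varphi\colon\R^N\to\R^n$ be any coordinate projection which is bijective on $E$. By \eqref{eq:secant}, it is bi-Lipschitz on an open neighborhood $V$ of $x$ in $W$.

\textbf{Openness:} Choose a basis $v_1,\dots,v_n\in\Sigma$ of $E$, and let $\|\dotto\|$ be the $\ell^1$-norm for the basis $\varphi(v_i)$. By (B), we can shrink $V$ so that for all $y\in V$, all $i$ and all small $t$ of either sign, there is $z\in W$ with $|z-y|\le C|t|$ and $\|\varphi(z-y-tv_i)\|\le|t|/2$. Let $K\subset V$ be a compact neighborhood of a point $y_0$. For $a$ close to $\varphi(y_0)$, injectivity shows that $\|\varphi(\dotto)-a\|$ attains its minimum over $K$ at an interior point. If this minimum were positive, one of the above moves would decrease it. So $a\in\varphi(K)$, and $\varphi(V)$ is open.

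\textbf{The norm:} Let $y_k,z_k\to x$, $r_k\searrow0$ and $\varphi(z_k-y_k)/r_k\to u$. If $u=c\varphi(v)$ with $c>0$ and $v\in\Sigma$, then $z_k$ lies within $o(r_k)$ of the point $\gamma_k(cr_k)$ from (B). So $\tau(y_k,z_k)/r_k\to c$ by Lemma \ref{lem:tame}. If $u$ is not of this form, then (A) shows that the bounded sequence $\tau(y_k,z_k)/r_k$ tends to $0$. In both cases the limit depends only on $u$, and we call it $F(u)$. Since the sequences were arbitrary and $\varphi$ is open, $F$ is continuous and \eqref{eq:exp} holds. It is positively homogeneous, and superadditive on $\Cc=\{F>0\}$ by the reverse triangle inequality. The coordinates of $\Phi$ decrease along geodesics, so $\Cc$ lies in an orthant. Hence $F$ is a Lorentzian norm.

\textbf{Curvature bounded above:} Put $Q=F^2$. By (A), rescaled segments converge to straight segments, and the rescaled model planes converge to the Minkowski plane. Comparing the time separation from the lowest vertex of a triangle to the opposite side, we find in the limit that
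\[t\mapsto Q(u+tv)-t^2Q(v)\quad\text{is concave on }[0,\infty)\text{ for all }u,v\in\Cc.\]
Let $u_0,\dots,u_3\in\Cc$ lie in this order on an affine line which misses the origin. On the plane they span, subtract from $Q$ the quadratic form which agrees with it at $u_0,u_1,u_2$, and call the difference $Q_0$. The concave function $Q_0(u_0+tu_3)-t^2Q_0(u_3)$ equals $-t^2Q_0(u_3)$ at three values of $t$, so $Q_0(u_3)\ge0$. Thus the third divided differences of $Q$ along the line are non-negative. Reversing the line shows that they vanish. So $Q$ is a polynomial of degree at most two along all lines in $\Cc$. By homogeneity, it agrees on $\Cc$ with a quadratic form $\tilde Q$, which vanishes on $\partial\Cc$.

If $w\ne0$ were $\tilde Q$-orthogonal to some $e\in\Cc$ with $\tilde Q(w)\ge0$, then $\tilde Q$ would be positive on the line $e+\R w$, which would therefore lie in $\Cc$. So $\tilde Q$ has signature $(+,-,\dots,-)$, and $\Cc$ is one of its two timelike cones.
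\end{proof}

The next proposition says that the remaining points are no more numerous than the points of a typical level set.

\begin{prop}\label{prop:sing}
Let $V\subset W$ be open, and let $S$ be the set of points of $V$ which are not $\Phi$-straight. Then $S$ is a countable union of sets $A$ with the following property. There are a compact set $B\subset V$, a Lipschitz function $g\colon B\to\R$ and a non-degenerate interval $I$ such that, for every $t\in I$, the set $A$ is a Lipschitz image of a subset of $g^{-1}(t)$.
\end{prop}

\begin{proof}
For each $x\in S$, choose a coordinate $f$ of $\Phi$, rational numbers $\omega,\delta>0$ and a unit speed segment $\gamma_x\colon[-2\delta,2\delta]\to V$ with $\gamma_x(0)=x$, such that the slope of $f\circ\gamma_x$ jumps by at least $2\omega$ at $0$ and varies by at most $\omega$ on $(-2\delta,0)$. For $0\le\sigma\le\delta$, concavity then gives
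\begin{align}
2f(\gamma_x(0))-f(\gamma_x(\sigma))-f(\gamma_x(-\sigma))&\ge2\omega\sigma,\label{eq:corner}\\
2f(\gamma_x(-\sigma))-f(\gamma_x(0))-f(\gamma_x(-2\sigma))&\le\omega\sigma.\label{eq:nocorner}
\end{align}
After a countable decomposition of $S$, we may assume that $f,\omega,\delta$ do not depend on $x$ and that all $\gamma_x$ lie in one compact subset of $V$. Given a small $\eps>0$, we decompose further into finitely many sets $A$ on each of which the curves $\gamma_x$ are uniformly $\eps$-close to one another. The constants $C$ and $\delta'$ below do not depend on $\eps$.

Fix $x_0\in A$, and put $a=\gamma_{x_0}(-\delta)$ and $g=\tau(a,\dotto)$. Then $|g-\delta|\le C\eps$ on $A$. By Lemma \ref{lem:cpt}(iv), the segments from $a$ to $x\in A$ extend to unit speed segments $\eta_x\colon[0,\delta+2\delta']\to V$ in a fixed compact subset of $V$. Let $I=[\delta+\delta',\delta+2\delta']$, and let $B$ be the closure of $\bigcup_x\eta_x(I)$. We claim that, for $t\in I$, the assignment $\eta_x(t)\mapsto x$ is well defined and Lipschitz.

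Let $x,y\in A$ with $\sigma=g(y)-g(x)\ge0$, so that $\sigma\le C\eps$, and put $r=\rho(\eta_x(t),\eta_y(t))$. Lemma \ref{lem:lip} and its dual give
\[\rho(x,\eta_y(g(y)-\sigma))\le Cr,\qquad\rho(\eta_y(g(y)-\sigma),\gamma_y(-\sigma))\le C\eps\sigma.\]
Thus the segments $\gamma_x$ and $\gamma_y(\dotto-\sigma)$ are $C(r+\eps\sigma)$-close at time $0$, and they are $C\eps$-close at times $\pm\delta$. By the same lemma, they are $C(r+\eps\sigma)$-close on $[-\sigma,\sigma]$. Subtracting \eqref{eq:nocorner} for $y$ from \eqref{eq:corner} for $x$, we obtain
\[\omega\sigma\le C(r+\eps\sigma).\]
If $\eps$ was chosen with $C\eps\le\omega/2$, then $\sigma\le2Cr/\omega$. As $\rho(x,y)\le C(r+\sigma)$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Item (i) is Proposition \ref{prop:chart}. For (ii), a finite covering argument allows us to assume that $V\subset W$. We use Eilenberg's inequality \cite[2.10.25]{Fed}: for $Z\subset\R^N$, a Lipschitz function $g$ and $s\ge0$,
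\begin{equation}\label{eq:eil}
\int^*\Hm^s(Z\cap g^{-1}(t))\,dt\le C\,\Hm^{s+1}(Z).
\end{equation}
The Hausdorff dimension $d$ of $V$ lies in $[1,N]$. If $s>d-1$, then \eqref{eq:eil} shows that each set $A$ of Proposition \ref{prop:sing} is $\Hm^s$-null. Hence $S$ has dimension at most $d-1$, and $V\setminus S$ is non-empty of dimension $d$. The latter set is covered by countably many bi-Lipschitz charts inside $V$, so $d$ equals the largest dimension $n$ of these charts. The topological dimension of $V$ is at least $n$, and it never exceeds the Hausdorff dimension \cite[Ch.\ VII]{HW}.

Since $\Hm^n(S)=0$, the set $V$ is countably $\Hm^n$-rectifiable. By \eqref{eq:eil} and \cite[3.2.22]{Fed}, almost every level set of a Lipschitz function on $B\subset V$ is countably $\Hm^{n-1}$-rectifiable. The same then holds for each $A$, and hence for $V\setminus R\subset S$. Finally, $R$ meets every $V$, so it is dense.
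\end{proof}

\section{Rigidity}\label{sec:rig}

To compare the norms at different points, we differentiate the geodesic map and obtain a space of Jacobi fields along almost every segment. If these fields do not degenerate, they define a parallel transport. This last step is linear algebra and is carried out in Lemma \ref{lem:lin}.

\begin{proof}[Proof of Theorem \ref{thm:rigid}(i)]
Let $x_0$ be $\Phi$-straight. Use the chart $\varphi$ of Proposition \ref{prop:chart} to identify a diamond $V\ni x_0$ with an open subset of $\R^n$. The set $R'$ of $\Phi$-straight points of $V$ has full measure. At any $x\in R'$, the space $E$ has dimension $n$ and consists of limits of secants, so $\varphi$ is bijective on it. Hence \eqref{eq:exp} holds at all $x\in R'$ in this one chart, and it shows that $F_x$ depends continuously on $x\in R'$, locally uniformly on $\R^n$. For $e\in\Cc_x=\{F_x>0\}$, define an ordinary norm by
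\[\|v\|_{x,e}=\inf\{c>0\mid ce+v\in\Cc_x\text{ and }ce-v\in\Cc_x\}.\]
It depends continuously on $(x,e)$, because $F_x(ce\pm v)\ge(c-\|v\|_{x,e})F_x(e)$.

Write $G_t(y,z)=\gamma_{yz}(t)$, and $\log_yz=\gamma_{yz}'(0)$ for $y\in R'$. By Lemma \ref{lem:lip}, the maps $G_t$ and $\log_y$ are locally Lipschitz. Call a pair $y\ll z$ in $R'$ \emph{good} if
\begin{itemize}
\item[--] for every rational $t\in(0,1)$, the map $G_t$ is differentiable at $(y,z)$, the partial differential $\partial_zG_t$ is invertible, and $G_t(y,z)\in R'$;
\item[--] $\partial_yG_t$ is invertible for arbitrarily small rational $t>0$.
\end{itemize}

\textbf{Transport along good pairs:} Let $(y,z)$ be good and $\gamma=\gamma_{yz}$. For rational $t\in[0,1]$ put $F_t=F_{\gamma(t)}$ and $e_t=\gamma'(t)$, and consider the fields $J(t)=DG_t(y,z)\xi$ with $\xi\in\R^{2n}$. Sliding $y$ and $z$ along a prolongation of $\gamma$ produces the fields $(c_0+c_1t)e_t$. Moreover, \eqref{eq:exp} gives
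\[F_t(J(t))=\lim_{\eps\searrow0}\eps^{-1}\tau\big(\gamma(t),G_t((y,z)+\eps\xi)\big).\]
So local concavity implies hypothesis (b) of Lemma \ref{lem:lin}, and goodness implies (c). Apply the lemma and let $a\to0$ and $b\to1$. The resulting maps are isometries of the norms $\|\dotto\|_{\gamma(t),e_t}$, so they subconverge. We obtain a linear isometry from $F_y$ to $F_z$ which sends $\gamma'(0)$ to $\gamma'(1)$.

\textbf{A criterion for goodness:} We claim that for almost every $y$, the pair $(y,z)$ is good for almost every $z$ at which $\log_y$ has an invertible differential. Differentiability of the $G_t$ holds almost everywhere by Rademacher's theorem. The identity $t\log_yz=\log_yG_t(y,z)$ shows that $\ker\partial_zG_t\subset\ker D\log_y$. By the area formula, the points $z$ with $\partial_zG_t$ invertible and $G_t(y,z)\notin R'$ form a null set. Finally, as $t\to0$, the maps $G_t(\dotto,z)$ converge to the identity with locally bounded Lipschitz constants. Their Jacobian determinants therefore converge weakly to $1$ \cite[\S8.2.4]{Ev}, and cannot vanish for all small rational $t$ on a set of positive measure. The claim follows by Fubini's theorem.

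\textbf{Most pairs are good:} Fix $e\in\Cc_{x_0}$ and a small $c>0$. For small $r$, let $B$ be the closed ball of radius $cr$ around $x_0+re$, and let $y\in R'$ satisfy $|y-x_0|<r^2$. By (A), all velocities of $\gamma=\gamma_{yz}$ are equal to $z-y+o(r)$, uniformly in $y$ and $z\in B$. By Brouwer's theorem, $\log_y(B)$ contains a ball of radius $cr-o(r)$.

For $z\ll z'$, concavity and \eqref{eq:exp} give $F_y(\log_yz'-\log_yz)\ge\tau(z,z')$. So the differential $D\log_y$ at a point $z\in R'$, if it exists, maps $\Cc_z$ into $\Cc_y$. It also maps $\gamma'(1)$ to $\gamma'(0)$. It is therefore $1$-Lipschitz from $\|\dotto\|_{z,\gamma'(1)/r}$ to $\|\dotto\|_{y,\gamma'(0)/r}$. For small $c$ and $r$, both norms are close to $\|\dotto\|_{x_0,e}$, so $|\det D\log_y|\le11/10$ almost everywhere on $B$. By the area formula, we can fix $c$ and $r$ such that, for all $y$ as above, $D\log_y$ is invertible on at least two thirds of $B$.

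\textbf{Conclusion:} Let $y\in R'$ be any point with $|y-x_0|<r^2$. There are $y_k\to y$ such that $(y_k,z)$ is good for at least two thirds of all $z\in B$. Then at least two thirds of all $z\in B$ have this property for infinitely many $k$. For such $z$, the end velocities of $\gamma_{y_kz}$ converge to those of $\gamma_{yz}$ by \eqref{eq:vel}. Hence the isometries from $F_{y_k}$ to $F_z$ subconverge to an isometry from $F_y$ to $F_z$. Two sets which each fill two thirds of $B$ intersect, so $F_y$ is isometric to $F_{x_0}$.

If $x$ with $|x-x_0|<r^2$ is straight for another embedding $\Phi'$, apply the same argument to $x$ and $\Phi'$. Almost every point near $x$ is straight for both embeddings, so $F_x$ is isometric to $F_{x_0}$ as well.
\end{proof}

For the smooth statement we use the notation of \cite{BEOR}. A Finsler spacetime is given by a $2$-homogeneous Lagrangian $L$, smooth off the zero section, whose vertical Hessian $g_{ij}$ is Lorentzian. Put $F=\sqrt{-2L}$ on the future timelike cones $\Cc_x$. Geodesics solve $\ddot x+G(\dot x)=0$, and $N^i_j=\frac12\partial G^i/\partial v^j$. The Chern connection has coefficients
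\[\Gamma^i_{jk}=\tfrac12g^{il}(\delta_jg_{lk}+\delta_kg_{jl}-\delta_lg_{jk}),\qquad\delta_k=\partial_{x^k}-N^m_k\partial_{v^m},\]
and the Berwald condition asks that they be independent of $v$. The first step below is the Jacobi field argument of \cite{IL}. The obstacle noted in \cite{BEOR} is that the rest of that proof uses compactness of the indicatrix. We replace it by a differentiation.

\begin{proof}[Proof of Theorem \ref{thm:rigid}(ii)]
Let $v,w\in\Cc_x$ and $\lambda\in\R$. Along the geodesic with initial velocity $v$, consider the Jacobi field given in coordinates by $J(0)=w$ and $\dot J(0)=\lambda w$. By \cite[Lem.\ 3.7]{BEOR}, timelike concavity implies that $F(J(t))$ is concave near $t=0$. We have $\ddot J(0)=-\partial_xG(v)w-2\lambda N(v)w$. By homogeneity of $F$, the second derivative of $F(J(t))$ at $0$ is affine in $\lambda$, with slope $2(F_{x^k}(w)v^k-F_{v^i}(w)N^i_j(v)w^j)$. As it is never positive, this slope vanishes:
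\[L_{x^k}(w)v^k=L_{v^i}(w)N^i_j(v)w^j\qquad\text{for all }v,w\in\Cc_x.\]
Differentiate with respect to $v$ at a fixed $v_0\in\Cc_x$. With the symmetric coefficients $B^i_{jk}=\partial_{v^k}N^i_j(v_0)$, we get
\begin{equation}\label{eq:berwald}
L_{x^k}(w)=L_{v^i}(w)B^i_{jk}w^j\qquad\text{for all }w\in\Cc_x.
\end{equation}
Inserting this into the Euler-Lagrange equation $g_{il}G^i=L_{x^kv^l}w^k-L_{x^l}$ yields $G^i(w)=B^i_{jk}w^jw^k$, so $N^i_k(w)=B^i_{jk}w^j$. Differentiating \eqref{eq:berwald} twice in $w$ now gives $\delta_kg_{ab}=g_{ia}B^i_{bk}+g_{ib}B^i_{ak}$. Hence $\Gamma^i_{jk}=B^i_{jk}$ on $\Cc_x$.
\end{proof}

\begin{rem}\label{rem:cone}
If $L$ is real-analytic off the zero section, the Berwald condition follows for all non-zero vectors. By \cite[Thm.\ 1.1]{BEOR}, an analytic Finsler spacetime is thus locally concave if and only if it is Berwald with non-negative timelike flag curvature. For smooth $L$, concavity says nothing about spacelike directions. Add to the Minkowski Lagrangian a small non-zero term $\chi(x)\psi(v)$, where $\chi$ has compact support and $\psi$ is $2$-homogeneous and supported in spacelike directions. This changes neither $\tau$ nor the timelike geodesics. But the result is not Berwald on the whole tangent bundle, since that would force $\Gamma\equiv0$ and hence $\partial_xL\equiv0$.
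\end{rem}

\section{Globalization}\label{sec:glob}

Even without branching, a given $\Phi$ may have corners, because a Lorentzian norm need not be differentiable. We show that a generic $\Phi$ has none at a given point.

\begin{prop}\label{prop:nb}
If $X$ is admissible and non-branching, then $R=X$.
\end{prop}

\begin{proof}
We show that $o\in R$. Non-branching enters through two facts about segments in $\Omega$.
\begin{enumerate}[label=(N\arabic*)]
\item Let $\gamma$ be defined on a compact interval $I$, and let $\gamma_k\to\gamma$ uniformly on a non-degenerate subinterval. Then the $\gamma_k$ eventually extend to $I$ and converge to $\gamma$ there.
\item If $\alpha,\beta\colon[0,b]\to\Omega$ start at $o$ and $\rho(\alpha(r),\beta(r))=o(r)$ along a sequence $r\searrow0$, then $\alpha=\beta$.
\end{enumerate}
For (N1), extend $\gamma_k$ until the parameter interval is exhausted or the curve reaches the boundary of a compact neighborhood of $\gamma(I)$. Every subsequential limit is a restriction of $\gamma$, so the second case eventually does not occur. For (N2), the two curves have the same speed $c$ by \eqref{eq:scale}. Let $a$ lie on a past prolongation of $\alpha$. The concave function $\tau(a,\beta(\dotto))$ has initial slope $c$, so $\tau(a,\beta(b))\le\tau(a,o)+\tau(o,\beta(b))$. Thus $\beta$ also continues the segment from $a$ to $o$, and $\alpha=\beta$.

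\textbf{Claim:} Let $\gamma\colon[-2\delta,2\delta]\to\Omega$ be a unit speed segment with $\gamma(0)=o$. Then $\tau(\gamma(\dotto),w)$ is differentiable at $0$ for a dense set of $w\in\Omega\cap I^+(o)$.

\textit{Proof of claim.} Fix $w_0\in\Omega\cap I^+(o)$ and put $\alpha=\gamma_{ow_0}$. Let $\eta_r$ be the unit speed segment from $\gamma(-2\delta)$ to $\eta_r(0)=\alpha(r)$. By (N1), it extends and converges to $\gamma$ on $[-\delta,\delta]$ as $r\to0$. Put $z_r(s)=\eta_r(rs)$, so that
\begin{equation}\label{eq:near}
\rho(z_r(s),\alpha(r))\le C|s|r.
\end{equation}
By Lemma \ref{lem:tame}, the functions $k_r(s)=\tau(o,z_r(s))/r$ lie between two positive constants on a fixed interval around $0$. They are concave, so along a sequence $r\to0$ they converge there to a concave function $k$. For small $s$ and $a$, we show that
\begin{equation}\label{eq:shift}
\tau(\gamma(ra),z_r(s))\ge r\,k(s-a)-o(r).
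\end{equation}
For $a<0$, take $h=h_\lambda^{\gamma(-\delta)}$ with $h(o)=\gamma(ra)$, so that $\lambda\to1$. This map moves $z_r(s-a)$ by the length $r|a|+o(r)$ towards $\gamma(-\delta)$. As $\eta_r(-\delta)\to\gamma(-\delta)$, the dual of Lemma \ref{lem:lip} shows that the image lies within $o(r)$ of $z_r(s)$. Now Lemma \ref{lem:comp}(ii) and \eqref{eq:scale} give \eqref{eq:shift}. The case $a>0$ is dual.

Choose points $s_j\to0$ at which $k$ is differentiable. Consider the segment which starts at $o$ and reaches $z_r(s_j)$ at time $r$. By Lemma \ref{lem:slope}, it extends within a fixed compact set to an interval $[0,b]$ independent of $r$ and $j$, where we may take $b\le1$. Along a diagonal subsequence of $r$, these extensions converge for each $j$ to a segment $\alpha_j$ of speed $k(s_j)$. By Lemma \ref{lem:lip}, $\rho(\alpha_j(r),z_r(s_j))=o(r)$. Let $w\ne o$ lie on $\alpha_j$ or on a future extension of it in $\Omega$. Then \eqref{eq:shift} and \eqref{eq:scale} give
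\[\tau(\gamma(ra),w)-\tau(o,w)\ge\tau(\gamma(ra),\alpha_j(r))-rk(s_j)\ge r\big(k(s_j-a)-k(s_j)\big)-o(r).\]
Let $r\to0$ and then $a\to0$ from either side. At $0$, the right derivative of the concave function $\tau(\gamma(\dotto),w)$ is at least $-k'(s_j)$, and its left derivative is at most $-k'(s_j)$. So it is differentiable there.

By \eqref{eq:near} and Lemma \ref{lem:lip}, any subsequential limit $\beta$ of the $\alpha_j$ satisfies $\rho(\beta(r),\alpha(r))=o(r)$ along our sequence. By (N2), $\beta=\alpha$ on $[0,b]$, and by (N1), $\alpha_j(1)\to w_0$. This proves the claim.

The jump in the slope of $\tau(\gamma(\dotto),w)$ at $0$ is the infimum over small $t>0$ of
\[\big(2\tau(o,w)-\tau(\gamma(t),w)-\tau(\gamma(-t),w)\big)/t.\]
It is upper semicontinuous in $w$, so by the claim it vanishes on a dense $G_\delta$-set. By Lemma \ref{lem:lip}, it is continuous in $\gamma$ on each tame family of segments $[-\delta,\delta]\to\Omega$ with $\gamma(0)=o$. Countably many such families contain all germs of unit speed geodesics at $o$, and each is separable. By Baire's theorem, there is a dense set $D$ of points $w$ for which the jump vanishes for all $\gamma$. Applying Theorem \ref{thm:emb}(c) to $D$, we obtain an embedding for which $o$ is straight.
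\end{proof}

We need two facts from topology. First, an isotopy of embeddings of an open subset of a manifold without boundary, starting at the inclusion, agrees on any given compact subset with an ambient isotopy \cite[Cor.\ 1.2]{EK}. Second, a manifold which is the union of an increasing sequence of open sets homeomorphic to $\R^n$ is itself homeomorphic to $\R^n$ \cite{Bro}.

\begin{proof}[Proof of Theorem \ref{thm:CH}]
The first assertions follow from Proposition \ref{prop:nb}, Theorem \ref{thm:main} and Theorem \ref{thm:rigid}(i). Assume now the hypotheses of Theorem \ref{thm:EG}, so that $G_t(y,z)=\gamma_{yz}(t)$ is defined and continuous for all $y\ll z$. By uniqueness and non-branching, $G_t(y,\dotto)$ is injective for $t>0$ and $G_t(\dotto,z)$ is injective for $t<1$.

Let $Y$ be $I^+(p)$ or $I(p,q)$. Fix $w\in Y$ and an open coordinate ball $B\subset Y$ around $w$. Let $K\subset Y$ be compact, with a compact neighborhood $K'\subset Y$. As $t$ decreases from $1$ to a small positive value, the maps $G_t(p,\dotto)$ move $K'$ inside $Y$ into $I(p,w)$. As $t$ increases from $0$ to a value close to $1$, the maps $G_t(\dotto,w)$ then move its image inside $Y$ into $B$. By isotopy extension, some homeomorphism $H$ of $Y$ satisfies $H(K)\subset B$. So every compact subset of $Y$ lies in an open set homeomorphic to $\R^n$, which we may take to be relatively compact. The connected metrizable manifold $X$ is second countable, so $Y$ is an increasing union of such sets, and $Y\cong\R^n$. The case of $I^-(q)$ is dual.
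\end{proof}

\begin{rem}
The conclusion cannot be extended to $X$ itself, as de Sitter space shows. The product of $\R$ with a tripod shows that non-branching cannot be omitted.
\end{rem}

\appendix
\section{Appendix}

\begin{lem}\label{lem:lin}
Let $T=\mathbb Q\cap[0,1]$. For $t\in T$, let $F_t$ be a Lorentzian norm on $\R^n$ with cone $\Cc_t$, and let $e_t\in\Cc_t$. Let $\mathcal J$ be a $2n$-dimensional vector space of maps $J\colon T\to\R^n$. Call a pair $s<u$ in $T$ \emph{free} if $J\mapsto(J(s),J(u))$ is an isomorphism. Assume that
\begin{enumerate}[label=(\alph*)]
\item the maps $t\mapsto(c_0+c_1t)e_t$ belong to $\mathcal J$;
\item if $J(s)\in\Cc_s$, $J(u)\in\Cc_u$ and $t=(1-\lambda)s+\lambda u\in T$ with $0<\lambda<1$, then
\[F_t(J(t))\ge(1-\lambda)F_s(J(s))+\lambda F_u(J(u));\]
\item $(0,t)$ is free for all $t>0$, and $(s,1)$ is free for arbitrarily small $s>0$.
\end{enumerate}
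Then for all $0<a<b<1$ in $T$, there is a linear isomorphism $A$ with $F_b\circ A=F_a$ and $Ae_a=e_b$.
\end{lem}

\begin{proof}
Put $\|v\|_t=\inf\{c>0\mid ce_t\pm v\in\Cc_t\}$ and $|J|_t=\|J(t)\|_t$. Applying (b) to $(c_0+c_1t)e_t\pm J(t)$ shows that $|J|_t$ is convex in $t$. Write $\mathcal J=\mathcal J_0\oplus\mathcal J_1$, where the elements of $\mathcal J_i$ vanish at $i$. Then $|J|_t$ is non-decreasing for $J\in\mathcal J_0$ and non-increasing for $J\in\mathcal J_1$. By (c), for every $s_0>0$ there is $c>0$ with
\begin{equation}\label{eq:nondeg}
c|J|_1\le|J|_t\le|J|_1\qquad\text{for }J\in\mathcal J_0,\ t\ge s_0.
\end{equation}

\textbf{All pairs are free:} Let $(s,1)$ be free with $s\ge s_0$, and let $t=(1-\lambda)s+\lambda$ with $0<\lambda<c$. Suppose that $0\ne J_1\in\mathcal J_1$ vanishes at $t$. Choose $J_0\in\mathcal J_0$ with $J_0(s)=J_1(s)\ne0$. Then
\[c|J_0|_1\le|J_0|_t=|J_0-J_1|_t\le\lambda|J_0-J_1|_1=\lambda|J_0|_1,\]
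which is impossible. So $(t,1)$ is free. By iteration and (c), this holds for all $t<1$. Next, let $J_0+J_1$ with $J_i\in\mathcal J_i$ vanish at $s$ and $u$, where $0<s<u<1$. Then
\[|J_0|_u=|J_1|_u\le|J_1|_s=|J_0|_s\le(s/u)|J_0|_u.\]
So $J_0(u)=J_1(u)=0$, and hence $J_0=J_1=0$.

\textbf{Transport:} Let $h=(b-a)/m$ with $m$ large, and put $t_i=a+ih$. For $1\le i\le m$, define $A_iv=2J^v(t_i)$, where $J^v\in\mathcal J$ has $J^v(t_{i-1})=v$ and $J^v(t_{i+1})=0$. By (a), (b) and continuity,
\[A_ie_{t_{i-1}}=e_{t_i},\qquad F_{t_i}(A_iv)\ge F_{t_{i-1}}(v),\qquad\|A_iv\|_{t_i}\le\|v\|_{t_{i-1}}.\]
Let $J\in\mathcal J_0$ and $v=J(t_{i-1})$. Convexity for $J-J^v$ gives $2|J|_{t_i}\le\|A_iv\|_{t_i}+|J|_{t_{i+1}}$, that is,
\[\|v\|_{t_{i-1}}-\|A_iv\|_{t_i}\le\Delta_i(J):=|J|_{t_{i-1}}-2|J|_{t_i}+|J|_{t_{i+1}}.\]
The non-negative numbers $\Delta_i(J)$ telescope, and by convexity their sum is at most $h|J|_1/(1-b)$. Take $s_0=a$ in \eqref{eq:nondeg}. For large $m$ we then have $\|A_iv\|_{t_i}\ge c|J|_1/2$, so $A_i$ is invertible.

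Let $B_t$ be the unit ball of $\|\dotto\|_t$. For any norm on $\R^n$, the integral $\int e^{-\|v\|}dv$ is $n!$ times the volume of the unit ball. Substituting $v=J(t_{i-1})$, we obtain
\[\frac{\operatorname{vol}B_{t_i}}{\operatorname{vol}A_iB_{t_{i-1}}}=\frac{\int_{\mathcal J_0}e^{-\|A_iJ(t_{i-1})\|_{t_i}}\,dJ}{\int_{\mathcal J_0}e^{-|J|_{t_{i-1}}}\,dJ}\le1+\frac{\int_{\mathcal J_0}\Delta_i(J)\,e^{-c|J|_1/2}\,dJ}{\int_{\mathcal J_0}e^{-|J|_1}\,dJ}.\]
The product of these ratios is at most $e^{Ch}$. So $A_m\cdots A_1$ maps $B_a$ into $B_b$ and fills at least the fraction $e^{-Ch}$ of it. A subsequential limit $A$ for $m\to\infty$ therefore satisfies $AB_a=B_b$, as well as $Ae_a=e_b$ and $F_b\circ A\ge F_a$.

Since all pairs are free, we may exchange the two ends of $T$. This gives a linear map $A'$ with $A'B_b=B_a$ and $F_a\circ A'\ge F_b$. The map $A'A$ lies in the compact isometry group of $\|\dotto\|_a$, so a sequence of its positive powers converges to the identity. As $F_a((A'A)^kv)$ is non-decreasing in $k$, it is constant. Hence $F_b\circ A=F_a$.
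\end{proof}

\end{document}
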